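# Two-weight inequalities for maximal operators and potentials in Lorentz spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the boundedness of the Hardy–Littlewood maximal operator between two unrelated weighted Lorentz spaces,
$$
M:\Lambda^{p_0}_u(w_0)\longrightarrow\Lambda^{p_1}_v(w_1),\tag{1.1}
$$
and the same question for fractional maximal operators and Riesz potentials. When the two spaces coincide, (1.1) was characterized by Carro, Raposo and Soria [CRS, Theorem 3.3.5]. They obtained only partial results in the nondiagonal case.

Two special cases of (1.1) go back to Sawyer. If $u=v=1$, the problem is a Hardy inequality for decreasing functions [S3]. If $w_0=w_1=1$ and $1<p_0\le p_1$, it suffices to test $M$ on the functions $u^{1-p_0'}\chi_Q$ [S1], and two such tests are enough for Riesz potentials [S2].

Beyond these cases, there are criteria for the *weak* type in Lorentz spaces [CHK, KR] and in pairs of Banach function spaces [B]. For the *strong* type, the closest results we know give sufficient conditions, or criteria under extra assumptions on the weights [B, R].

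We extend Sawyer's two-weight theorems to Banach function spaces, and we determine how far the extension goes. Consider the condition
$$
\sup_\Omega\ \|\chi_\Omega\|_{X'}\ \inf\Big\{\|Mf\|_Y:\ f\ge0,\ \int_\Omega f=1\Big\}<\infty,\tag{1.2}
$$
where $\Omega$ runs over the finite unions of cubes. It can be checked by applying $M$ to one function for each $\Omega$. Our main results are the following.

1. If $X$ has a lower $t$-estimate and $Y$ an upper $t$-estimate, then (1.2) characterizes $M:X\to Y$ (Theorem 3.1). For $1<t<\infty$, the analogous condition and its dual characterize the boundedness of Riesz potentials (Theorem 4.2).

2. For rearrangement invariant spaces, (1.2) controls the norm of $M$ for all weights if and only if the pair of spaces is decomposable (Theorem 6.2). In the case (1.1) this is an explicit condition on $w_0$ and $w_1$ (Theorem 6.3).

3. For $L^{p,q}(u)\to L^{r,s}(v)$, with all indices in $(1,\infty)$, there are three regimes (Theorem 7.3). If $\max(p,q)<\min(r,s)$, a condition on single cubes is necessary and sufficient. If $\max(p,q)=\min(r,s)$, testing on explicit functions is necessary and sufficient. If $\max(p,q)>\min(r,s)$, the problem contains that of estimating the norm of an arbitrary nonnegative matrix, unless both spaces are Lebesgue spaces.

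The third regime is a negative answer, and it includes $M:L^{p,q}(u)\to L^{p,q}(v)$ for every $q\ne p$. We treat only normable spaces, and our results do not contain the diagonal theorem of [CRS].

Section 2 gives the definitions and the reduction to dyadic operators. Sections 3 and 4 prove the two testing theorems, and Section 5 simplifies them when there is a gap between the exponents. Section 6 proves the converse, and Section 7 treats the spaces $L^{p,q}$.

**Notation.** Cubes are half-open, with sides parallel to the axes, and $\Omega$ is always a finite union of cubes. Let $\sigma,\omega$ be nonzero locally finite Borel measures on $\mathbb R^n$, and let $X$, $Y$ be Banach function spaces over $\sigma$, $\omega$ respectively. This means that the norm is monotone and has the Fatou property, and that every set of positive measure has a subset of positive measure whose characteristic function lies in the space. The associate spaces are $X'$, $Y'$, and $X''=X$, $Y''=Y$ isometrically [Z, §71]. We put
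$$
M_\alpha f(x)=\sup_{Q\ni x}|Q|^{\frac\alpha n-1}\int_Q|f|\,d\sigma\quad(0\le\alpha<n),\qquad
I_\alpha f(x)=\int\frac{f(y)\,d\sigma(y)}{|x-y|^{n-\alpha}}\quad(0<\alpha<n).
$$
The operator $I_\alpha^*$ is defined like $I_\alpha$, with $\omega$ in place of $\sigma$. The letter $T$ stands for $M_\alpha$ or $I_\alpha$, and $\|T\|$ is its norm from $X$ to $Y$. If $Q$ has center $c_Q$ and side $\ell(Q)$, we write $k_Q(x)=(\ell(Q)+|x-c_Q|)^{\alpha-n}$.

A pair of weights consists of a measurable $u:\mathbb R^n\to(0,\infty]$ and a locally integrable $v\ge0$, with $u\not\equiv\infty$ and $v\not\equiv0$. The value $u=\infty$ corresponds to the vanishing of $u^{1-p'}$ in Sawyer's theorem. If $\bar X$ is a rearrangement invariant space on $(0,\infty)$, then $\bar X(u)$ consists of the functions $f$ that vanish on $\{u=\infty\}$ and satisfy $f^*_u\in\bar X$.

When $X=\bar X(u)$ and $Y=\bar Y(v)$, we take $\sigma$ to be Lebesgue measure on $\{u<\infty\}$ and $d\omega=v\,dx$. Then $T$ is the classical operator, and $\|h\|_{X'}=\|h/u\|_{\bar X'(u)}$. The space $\Lambda^p_u(w)$ corresponds to $\bar X=\Lambda^p(w)$, where
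$$
\|f\|^p_{\Lambda^p(w)}=\int_0^\infty (f^*)^pw,\qquad W(x)=\int_0^xw .
$$
Normable spaces carry an equivalent Banach function norm. The constants in $\lesssim$ and $\approx$ never depend on $\sigma,\omega,u$ or $v$.

## 2. Some general results

**Definition 2.1.** Let $1\le t<\infty$. The space $X$ has a *lower $t$-estimate*, and $Y$ has an *upper $t$-estimate*, if for finite disjointly supported families we have, respectively,
$$
\Big(\sum\|f_k\|_X^t\Big)^{1/t}\le L\Big\|\sum f_k\Big\|_X,\qquad \Big\|\sum h_k\Big\|_Y\le U\Big(\sum\|h_k\|_Y^t\Big)^{1/t}.
$$
The pair $(X,Y)$ is *decomposable* if
$$
\sum\|f_k\|_X\|g_k\|_{Y'}\le \Delta\Big\|\sum f_k\Big\|_X\Big\|\sum g_k\Big\|_{Y'}\tag{2.1}
$$
whenever the $f_k$ have disjoint supports and the $g_k$ have disjoint supports.

By duality, the two estimates give an upper $t'$-estimate for $X'$ with constant $L$, and a lower $t'$-estimate for $Y'$ with constant $U$. Together they imply (2.1) with $\Delta=LU$. Condition (2.1) is Cwikel's relative decomposability (see [CNS]), and it is a form of the hypothesis used in [B].

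**Definition 2.2.** We set
$$
\mathcal C(T)=\sup_{\sigma(\Omega)>0}\|\chi_\Omega\|_{X'}\,\gamma(\Omega),\qquad \gamma(\Omega)=\inf\Big\{\|Tf\|_Y: f\ge0,\ \int_\Omega f\,d\sigma=1\Big\}.
$$
The constant $\mathcal C^*(I_\alpha)$ is defined in the same way for $I_\alpha^*:Y'\to X'$, with $\sigma$ and $\omega$ interchanged.

**Remark 2.3.** (i) For $f\ge0$ and every cube $Q$,
$$
Tf\gtrsim k_Q\int_Qf\,d\sigma .\tag{2.2}
$$
In particular $\gamma(\Omega)>0$.

(ii) Since $\gamma(\Omega)\int_\Omega f\,d\sigma\le\|T\|\,\|f\|_X$, we have $\mathcal C(T)\le\|T\|$. Likewise $\mathcal C^*(I_\alpha)\le\|I_\alpha\|$.

(iii) Suppose that, for each $\Omega$, a nonzero $f_\Omega\ge0$ in $X$ satisfies $\int_\Omega f_\Omega\,d\sigma\ge\kappa\|\chi_\Omega\|_{X'}\|f_\Omega\|_X$. Then
$$
\mathcal C(T)\le\kappa^{-1}\sup_\Omega\frac{\|Tf_\Omega\|_Y}{\|f_\Omega\|_X}.
$$
For $X=L^p(u)$ one can take Sawyer's functions $f_\Omega=u^{1-p'}\chi_\Omega$.

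Let $\mathcal Q$ be a finite family of cubes from a dyadic grid, and let $\lambda_Q=|Q|^{\alpha/n-1}$. We define
$$
Sf=\sum_{Q\in\mathcal Q}\lambda_Q\Big(\int_Qf\,d\sigma\Big)\chi_{E_Q},\qquad S^*g=\sum_{Q\in\mathcal Q}\lambda_Q\Big(\int_{E_Q}g\,d\omega\Big)\chi_Q .
$$
We call $S$ a *model* of $M_\alpha$ if the $E_Q\subset Q$ are pairwise disjoint Borel sets, and a model of $I_\alpha$ if $E_Q=Q$. Let $\mathcal W(S)$ be the best constant in
$$
\lambda\,\|\chi_{\{S^*g>\lambda\}}\|_{X'}\le\mathcal W(S)\|g\|_{Y'},\qquad\lambda>0,\tag{2.3}
$$
for bounded $g\ge0$. For models of $I_\alpha$, let $\mathcal W^*(S)$ be the best constant in $\lambda\|\chi_{\{Sf>\lambda\}}\|_Y\le\mathcal W^*(S)\|f\|_X$, for bounded $f\ge0$.

**Lemma 2.4.** *We have $\|T\|\approx\sup_S\|S\|$, where $S$ runs over the models of $T$. Moreover $\mathcal W(S)\lesssim\mathcal C(T)$, and for models of $I_\alpha$ also $\mathcal W^*(S)\lesssim\mathcal C^*(I_\alpha)$.*

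*Proof.* Let $f\ge0$. Then $Sf\lesssim Tf$. This is clear for $M_\alpha$, and for $I_\alpha$ it follows from $\sum_{Q\ni x,y}\lambda_Q\lesssim|x-y|^{\alpha-n}$.

There are $3^n$ dyadic grids such that every cube lies in a cube of comparable size from one of them. Hence $Tf$ is dominated by $3^n$ expressions of the form $\sup_Q\lambda_Q(\int_Qf\,d\sigma)\chi_Q$, or $\sum_Q\lambda_Q(\int_Qf\,d\sigma)\chi_Q$ in the case of $I_\alpha$. Each is an increasing limit of functions $Sf$, so the Fatou property gives the first claim.

The set $\Omega=\{S^*g>\lambda\}$ is a union of cubes of $\mathcal Q$. If $f\ge0$ and $\int_\Omega f\,d\sigma=1$, then
$$
\lambda\le\int f\,S^*g\,d\sigma=\int g\,Sf\,d\omega\lesssim\|Tf\|_Y\|g\|_{Y'} .
$$
Thus $\lambda\lesssim\gamma(\Omega)\|g\|_{Y'}$, which gives $\mathcal W(S)\lesssim\mathcal C(T)$. The last claim is symmetric. ∎

To estimate $\|S\|$ it is enough to bound $\int f\,S^*g\,d\sigma$ for bounded $f,g\ge0$ with $\|f\|_X\le1$ and $\|g\|_{Y'}\le1$. We use this without further comment.

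## 3. Strong-type boundedness of the maximal operator

The idea of this section is to apply Maz'ya's truncation method [M] to the adjoint of a linearization of $M_\alpha$.

**Theorem 3.1.** *If $(X,Y)$ is decomposable, then*
$$
\mathcal C(M_\alpha)\le\|M_\alpha\|\lesssim \Delta\,\mathcal C(M_\alpha).
$$

*Proof.* By Remark 2.3 and Lemma 2.4, it suffices to prove that every model satisfies
$$
\|S\|\le4\Delta\,\mathcal W(S).\tag{3.1}
$$
Write $S^*g=\sum b_Q\chi_Q$, keeping only the cubes with $b_Q>0$. Put
$$
P_Q=\sum_{R\supset Q}b_R,\qquad J_Q=(P_Q-b_Q,\,P_Q].
$$
For each $x$, the intervals $J_Q$ with $Q\ni x$ form a partition of $(0,S^*g(x)]$. For $k\in\mathbb Z$ define
$$
\theta_{Q,k}=\frac{|J_Q\cap(2^{k-1},2^k]|}{b_Q},\qquad g_k=\sum_Q\theta_{Q,k}\,g\chi_{E_Q}.
$$
The sets $E_Q$ are disjoint, so $S^*g_k=\sum_Q\theta_{Q,k}b_Q\chi_Q$. This function equals $2^{k-1}$ on $\Omega_k=\{S^*g>2^k\}$. By (2.3),
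$$
2^{k-1}\|\chi_{\Omega_k}\|_{X'}\le\mathcal W(S)\|g_k\|_{Y'}.
$$
Let $D_k=\Omega_k\setminus\Omega_{k+1}$. Only finitely many of these sets are nonempty, and
$$
\int f\,S^*g\,d\sigma\le\sum_k2^{k+1}\|f\chi_{D_k}\|_X\|\chi_{\Omega_k}\|_{X'}\le4\,\mathcal W(S)\sum_k\|f\chi_{D_k}\|_X\|g_k\|_{Y'} .
$$

The $g_k$ need not have disjoint supports, but they are averages of functions that do. Since $\sum_k\theta_{Q,k}=1$, we may assign to each $Q$ a random integer $k(Q)$ that equals $k$ with probability $\theta_{Q,k}$. The functions $\tilde g_k=\sum_{k(Q)=k}g\chi_{E_Q}$ have disjoint supports, their sum is at most $g$, and $\mathbb E\,\tilde g_k=g_k$. By convexity of the norm and (2.1),
$$
\sum_k\|f\chi_{D_k}\|_X\|g_k\|_{Y'}\le\mathbb E\sum_k\|f\chi_{D_k}\|_X\|\tilde g_k\|_{Y'}\le \Delta.\qquad∎
$$

## 4. Riesz potentials

For potentials the sets $E_Q$ overlap, and the previous argument breaks down. The classical proofs use averages with respect to $u^{1-p'}$, which have no counterpart in a general space. We replace them by the medians of a density attached to each $f$.

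The density comes from Pisier's factorization theorem [P]. We include his argument in the finite case that we need.

**Lemma 4.1.** *Let $X$ have a lower $t$-estimate, $1<t<\infty$. Let $\mathcal A$ be a finite algebra of Borel subsets of a bounded set $K$. Let $f\ge0$ be bounded, with $\|f\|_X\le1$, and put $dF=f\,d\sigma$. Then there is an $\mathcal A$-measurable $\rho:K\to(0,\infty)$ such that*
$$
\|f\chi_E\|_X^t\le\int_E\rho\,dF\quad(E\in\mathcal A),\qquad\int_K\rho\,dF\le tL^t .
$$

*Proof.* Choose a partition $\{E_i\}\subset\mathcal A$ of $K$ that maximizes $N^t=\sum\|f\chi_{E_i}\|_X^t$. Then $N\le L$, and we may assume $N>0$. Take positive functionals $x_i^*$ on $X$ with $\sum\|x_i^*\|^{t'}=1$ and $\sum x_i^*(f\chi_{E_i})=N$. The formula $\mu(E)=\sum x_i^*(f\chi_{E\cap E_i})$ defines a measure of mass $N$ on $\mathcal A$. By Hölder's inequality and maximality,
$$
(N-\mu(E))^t\le\sum\|f\chi_{E_i\setminus E}\|_X^t\le N^t-\|f\chi_E\|_X^t .
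$$
Hence $\|f\chi_E\|_X^t\le tN^{t-1}\mu(E)$. Put $\rho=tN^{t-1}\mu(A)/F(A)$ on each atom $A$ with $F(A)>0$, and $\rho=1$ on the other atoms. ∎

**Theorem 4.2.** *Let $1<t<\infty$. If $X$ has a lower $t$-estimate and $Y$ has an upper $t$-estimate, then*
$$
\|I_\alpha\|\approx\mathcal C(I_\alpha)+\mathcal C^*(I_\alpha),
$$
*with constants depending only on $n,\alpha,t,L,U$.*

*Proof.* It suffices to prove that every model satisfies
$$
\|S\|\lesssim\mathcal W(S)+\mathcal W^*(S).\tag{4.1}
$$
With $dF=f\,d\sigma$ and $dG=g\,d\omega$, we must estimate $\sum_{Q\in\mathcal Q}\lambda_QF(Q)G(Q)$. We may discard the cubes with $F(Q)G(Q)=0$. Let $\mathcal A$ be the algebra generated by $\mathcal Q$ on $K=\bigcup\mathcal Q$, and let $\rho$ be given by Lemma 4.1.

*Step 1: stopping cubes.* Let $j(Q)$ be the least integer $j$ with
$$
F(Q\cap\{\rho\le2^j\})\ge \tfrac12F(Q).
$$
Let $\mathcal F$ consist of those $R\in\mathcal Q$ such that $j(R)>j(Q)$ for all $Q\in\mathcal Q$ strictly containing $R$. Let $\pi Q$ be the smallest cube of $\mathcal F$ containing $Q$. Then $j(Q)\le j(\pi Q)$. For $R\in\mathcal F$ put
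$$
A_R=R\cap\{\rho\le2^{j(R)}\},\qquad m(R)=2^{j(R)}F(R).
$$
We have
$$
F(Q)\le2F(Q\cap A_{\pi Q}),\qquad\int_{A_R}\rho\,dF\le m(R).\tag{4.2}
$$
The cubes of $\mathcal F$ with a given value of $j$ are disjoint. By minimality of $j(R)$ we also have $F(R)\le2F(R\cap\{\rho>2^{j(R)-1}\})$. Therefore
$$
\sum_{R\in\mathcal F}m(R)\le\sum_{j\in\mathbb Z}2^{j+1}F(K\cap\{\rho>2^{j-1}\})\le8\int_K\rho\,dF\le8tL^t.\tag{4.3}
$$

*Step 2: a local strong-type estimate.* We claim that, for $R\in\mathcal F$ and bounded $h\ge0$,
$$
\int_{A_R}S^*h\,dF\le t\,\mathcal W(S)\,m(R)^{1/t}\,\|h\|_{Y'}.\tag{4.4}
$$
The set $E_\lambda=A_R\cap\{S^*h>\lambda\}$ belongs to $\mathcal A$. By Lemma 4.1 and (2.3),
$$
F(E_\lambda)\le\|f\chi_{E_\lambda}\|_X\|\chi_{\{S^*h>\lambda\}}\|_{X'}\le\big(2^{j(R)}F(E_\lambda)\big)^{1/t}\,\frac{\mathcal W(S)\|h\|_{Y'}}{\lambda}.
$$
Thus $F(E_\lambda)\le\min\{F(R),(\beta/\lambda)^{t'}\}$, where $\beta=2^{j(R)/t}\mathcal W(S)\|h\|_{Y'}$. The integral of this bound over $\lambda>0$ is $t\beta F(R)^{1/t}$, which proves (4.4).

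*Step 3: summation.* Repeat Step 1 for $g\in Y'$, with exponent $t'$. This gives a density $\rho'$, a family $\mathcal G$, a map $\pi'$, sets $B_{R'}$ and numbers $m'(R')$ that satisfy the analogues of (4.2) and (4.3). We combine the two families as in the parallel stopping argument of [H].

For each $Q$, one of the cubes $\pi Q$, $\pi'Q$ contains the other. Consider first the cubes with $\pi'Q\subset\pi Q$. For $R\in\mathcal F$ let
$$
H_R=\bigcup\{B_{R'}:R'\in\mathcal G,\ \pi R'=R\}.
$$
Then
$$
\|g\chi_{H_R}\|_{Y'}^{t'}\le\int_{H_R}\rho'\,dG\le\sum_{R'\in\mathcal G,\ \pi R'=R}m'(R').
$$
If $\pi'Q\subset\pi Q=R$, then $\pi(\pi'Q)=R$, so $G(Q)\le2G(Q\cap H_R)$. Using (4.2) and (4.4),
$$
\begin{aligned}
\sum_{\pi'Q\subset\pi Q}\lambda_QF(Q)G(Q)&\le4\sum_{R\in\mathcal F}\int_{A_R}S^*(g\chi_{H_R})\,dF\\
&\le4t\,\mathcal W(S)\sum_{R\in\mathcal F}m(R)^{1/t}\Big(\sum_{\pi R'=R}m'(R')\Big)^{1/t'}\lesssim\mathcal W(S).
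\end{aligned}
$$
The last step uses Hölder's inequality, (4.3) and its analogue for $m'$. By symmetry, the remaining cubes contribute at most a constant times $\mathcal W^*(S)$. ∎

**Remark 4.3.** Under the same hypotheses, (4.1) shows that $I_\alpha:X\to Y$ is bounded if and only if both $I_\alpha$ and $I_\alpha^*$ are of weak type, that is,
$$
\lambda\|\chi_{\{I_\alpha f>\lambda\}}\|_Y\lesssim\|f\|_X\quad\text{and}\quad\lambda\|\chi_{\{I^*_\alpha g>\lambda\}}\|_{X'}\lesssim\|g\|_{Y'}\qquad(f,g\ge0,\ \lambda>0).
$$

## 5. Conditions on a single cube

In this section the two exponents are different, and we consider the constants
$$
\mathcal K=\sup_Q\|\chi_Q\|_{X'}\|k_Q\|_Y,\qquad\mathcal K^*=\sup_Q\|\chi_Q\|_Y\|k_Q\|_{X'} .
$$
Conditions of this form are due to Gabidzashvili and Kokilashvili. For Lebesgue spaces the next theorem is known [GGK, GK]. The counting argument in its proof is in the spirit of Christ and Kiselev [CK].

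**Theorem 5.1.** *Let $1<t_0<t_1<\infty$. If $X$ has a lower $t_0$-estimate and $Y$ has an upper $t_1$-estimate, then $\|M_\alpha\|\approx\mathcal K$ and $\|I_\alpha\|\approx\mathcal K+\mathcal K^*$.*

*Proof.* The lower bounds follow from (2.2). The space $X$ also has a lower $t_1$-estimate, so (3.1) and (4.1) apply. By symmetry it suffices to show that $\mathcal W(S)\lesssim\mathcal K$ for models of either kind.

Assume $\mathcal K<\infty$, so that $\phi(E)=\|\chi_E\|_{X'}$ is finite on bounded sets. Discard the cubes with $\sigma(Q)=0$. Let $\|g\|_{Y'}=1$ and $S^*g=\sum b_Q\chi_Q$. Since $\sum_{R\supset Q}\lambda_R\chi_R\lesssim k_Q$, for $Q\subset Q'$ in $\mathcal Q$ we have
$$
\sum_{Q\subset R\subset Q'}b_R\lesssim\int_{Q'}g\,k_Q\,d\omega\le\mathcal K\,\frac{\|g\chi_{Q'}\|_{Y'}}{\phi(Q)}.\tag{5.1}
$$
Let $\Omega=\{S^*g>\lambda\}$, and assume $\Phi=\phi(\Omega)>0$. Split $\mathcal Q$ into the families
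$$
\mathcal Q_0=\{Q:\phi(Q)>\Phi\},\qquad\mathcal Q_k=\{Q:2^{-k}\Phi<\phi(Q)\le2^{1-k}\Phi\}\quad(k\ge1).
$$
Fix $\eta>1$ with $\eta t_1'<t_0'$. For $k\ge1$, call a maximal cube $Q'$ of $\mathcal Q_k$ *bad* if $\|g\chi_{Q'}\|_{Y'}>N2^{-\eta k}$.

By the lower $t_1'$-estimate in $Y'$, the family $\mathcal Q_k$ has at most $(U2^{\eta k}/N)^{t_1'}$ bad cubes. By the upper $t_0'$-estimate in $X'$, the union $B$ of all bad cubes satisfies
$$
\phi(B)^{t_0'}\le L^{t_0'}\sum_{k\ge1}(U2^{\eta k}/N)^{t_1'}(2^{1-k}\Phi)^{t_0'}<\Phi^{t_0'},
$$
if $N=N(t_0,t_1,L,U)$ is large enough. Hence there is a point $x\in\Omega\setminus B$. For each $k\ge0$, apply (5.1) to the smallest and the largest cube of $\mathcal Q_k$ containing $x$, if there are any. We get
$$
\lambda<S^*g(x)\lesssim\frac{\mathcal K}{\Phi}\Big(1+N\sum_{k\ge1}2^{(1-\eta)k}\Big)\lesssim\frac{\mathcal K}{\Phi}.\qquad∎
$$

## 6. Rearrangement invariant spaces

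We now show that the hypothesis of Theorem 3.1 is necessary. Throughout this section $\bar X,\bar Y$ are rearrangement invariant spaces on $(0,\infty)$, and $X=\bar X(u)$, $Y=\bar Y(v)$. Simple functions are understood to have supports of finite measure. The first step is to reproduce any block diagonal operator by a choice of weights.

**Lemma 6.1.** *Let $\varphi_1,\dots,\varphi_N$ be nonzero nonnegative simple functions on $(0,\infty)$ with disjoint supports, and let $\psi_1,\dots,\psi_N$ be another such family. Put $Dh=\sum_j(\int h\varphi_j)\psi_j$. Then there are weights $u,v$ and a number $\delta>0$ such that*
$$
\|T\|\approx\delta\,\|D\|_{\bar X\to\bar Y},\qquad\mathcal C(T)\lesssim\delta\max_j\|\varphi_j\|_{\bar X'}\|\psi_j\|_{\bar Y},
$$
*with constants depending only on $n$ and $\alpha$. The weight $v$ is bounded and compactly supported, and $u$ takes finitely many values.*

*Proof.* Write $\varphi_j=\sum_ka_{jk}\chi_{I_{jk}}$ and $\psi_j=\sum_lb_{jl}\chi_{J_{jl}}$, with positive coefficients and disjoint sets. Let $\varepsilon_j=2^j/\|\varphi_j\|_{\bar X'}$.

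Take a cube $A_j$ of volume $\varepsilon_j\int\varphi_j$, with center $z_j$ to be chosen later. Divide it into sets $A_{jk}$ of measure $\varepsilon_ja_{jk}|I_{jk}|$. Put $u=(\varepsilon_ja_{jk})^{-1}$ on $A_{jk}$, and $u=\infty$ off $\bigcup A_j$. Then $u(A_{jk})=|I_{jk}|$.

Define $d_{jl}$ by $d_{jl}^{\alpha-n}=\delta b_{jl}/\varepsilon_j$, with $\delta$ so small that $d_{jl}\ge2\operatorname{diam}A_j$ for all $j,l$. Choose disjoint sets $B_{jl}\subset\{d_{jl}\le|x-z_j|\le2d_{jl}\}$ of positive measure. Put $v=|J_{jl}|/|B_{jl}|$ on $B_{jl}$, and $v=0$ elsewhere.

For $f\ge0$ let
$$
\xi_j(f)=\varepsilon_j^{-1}\int_{A_j}f\,dx=\sum_ka_{jk}\int_{A_{jk}}fu\,dx .
$$
On $B_{jl}$ we have $T(f\chi_{A_j})\approx\delta b_{jl}\,\xi_j(f)$. On $B_{il}$ with $i\ne j$, we have $T(f\chi_{A_j})\le\eta\,\xi_j(f)$, where $\eta\to0$ as the points $z_j$ move apart. Fix these points so that $N\eta\|1\|_Y\le\delta\min_j\|\psi_j\|_{\bar Y}$. Then
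$$
\|Tf\|_Y\approx\delta\Big\|\sum_j\xi_j(f)\psi_j\Big\|_{\bar Y}.\tag{6.1}
$$

Averaging over disjoint sets is a contraction in a rearrangement invariant space. Hence the vectors $(\xi_j(f))_j$, with $f\ge0$ and $\|f\|_X\le1$, are exactly the vectors $(\int h\varphi_j)_j$, with $h\ge0$ and $\|h\|_{\bar X}\le1$. This gives $\|T\|\approx\delta\|D\|$, and also $\|\chi_{A_j}\|_{X'}=\varepsilon_j\|\varphi_j\|_{\bar X'}=2^j$.

Given $\Omega$ with $\sigma(\Omega)>0$, let $m$ be the largest index with $|\Omega\cap A_m|>0$. Then $\|\chi_\Omega\|_{X'}\le2^{m+1}$. Applying (6.1) to a function supported in $\Omega\cap A_m$, we obtain
$$
\gamma(\Omega)\lesssim\delta\varepsilon_m^{-1}\|\psi_m\|_{\bar Y}=\delta2^{-m}\|\varphi_m\|_{\bar X'}\|\psi_m\|_{\bar Y}.\qquad∎
$$

**Theorem 6.2.** *Let $0\le\alpha<n$. The following statements are equivalent:*

*(i) There is a constant $C$ such that $\|M_\alpha\|\le C\,\mathcal C(M_\alpha)$ for all weights $u,v$.*

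*(ii) The pair $(\bar X,\bar Y)$ is decomposable.*

*Proof.* By the Fatou property, (2.1) need only be checked on simple functions. Disjoint simple functions have disjoint equimeasurable copies on $(0,\infty)$. So (ii) implies that $(X,Y)$ is decomposable with the same constant, and Theorem 3.1 gives (i).

Now assume (i). Let $(f_j)$ and $(g_j)$ be two disjointly supported families of nonzero nonnegative simple functions. Choose simple $\varphi_j,\psi_j\ge0$, supported in $\{f_j>0\}$ and $\{g_j>0\}$ respectively, such that
$$
\|\varphi_j\|_{\bar X'}=\|\psi_j\|_{\bar Y}=1,\qquad\int f_j\varphi_j\ge\tfrac12\|f_j\|_{\bar X},\qquad\int g_j\psi_j\ge\tfrac12\|g_j\|_{\bar Y'}.
$$
By Lemma 6.1 and (i), $\|D\|\lesssim C$. Since
$$
\tfrac14\sum\|f_j\|_{\bar X}\|g_j\|_{\bar Y'}\le\int D\Big(\sum f_j\Big)\sum g_j,
$$
inequality (2.1) follows. ∎

For the spaces in (1.1), decomposability can be read off from the primitives $W_i$. The lower and upper estimates used below were characterized by Kamińska and Maligranda [KM]. A function is called *almost increasing* (*almost decreasing*) if it is comparable to an increasing (decreasing) function.

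**Theorem 6.3.** *Let $\Lambda^{p_0}(w_0)$ and $\Lambda^{p_1}(w_1)$ be normable. Then $\|M_\alpha\|\approx\mathcal C(M_\alpha)$ from $\Lambda^{p_0}_u(w_0)$ to $\Lambda^{p_1}_v(w_1)$, for all weights $u,v$, if and only if there is $t\in[p_0,p_1]$ such that*
$$
\frac{W_0(x)^{t/p_0}}{x}\ \text{ is almost increasing,}\qquad\frac{W_1(x)^{t/p_1}}{x}\ \text{ is almost decreasing.}\tag{6.2}
$$
*If (6.2) holds with $t>1$, then also $\|I_\alpha\|\approx\mathcal C(I_\alpha)+\mathcal C^*(I_\alpha)$.*

*Proof.* Normability implies that $p_i\ge1$ and that $W_i$ is positive and doubling. We also use the formula
$$
\|f\|_{\Lambda^p(w)}^p=\int_0^\infty py^{p-1}W(|\{|f|>y\}|)\,dy .
$$
For these facts see [CRS, Sections 2.2 and 2.5].

Condition (6.2) gives
$$
\sum W_0(x_j)^{t/p_0}\lesssim W_0\Big(\sum x_j\Big)^{t/p_0},\qquad W_1\Big(\sum x_j\Big)^{t/p_1}\lesssim\sum W_1(x_j)^{t/p_1}.
$$
Since $p_0\le t\le p_1$, Minkowski's inequality yields a lower $t$-estimate for $\Lambda^{p_0}(w_0)$ and an upper $t$-estimate for $\Lambda^{p_1}(w_1)$. So Theorem 3.1 applies, and Theorem 4.2 applies if $t>1$.

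Conversely, by Theorem 6.2 we may assume that the pair is decomposable. Then
$$
\Big\|\sum_1^Nh_j\Big\|_{\bar Y}\lesssim\Big\|\sum_1^Nf_j\Big\|_{\bar X}
$$
for any two disjointly supported families with norms comparable to $1$. We use two kinds of families in $\Lambda^p(w)$.

- Normalized characteristic functions of $N$ sets of measure $x$. Their sum has norm $(W(Nx)/W(x))^{1/p}$.
- The functions $W(s_j)^{-1/p}\chi_{(s_{j+1},s_j)}$, where $s_{N+1}=0$, $s_{j+1}\le s_j/2$ and $W(s_{j+1})\le W(s_j)/2$. Their sum has norm comparable to $N^{1/p}$.

It follows that $\beta_1(N)\lesssim\beta_0(N)$, where
$$
\beta_0(N)=\min\Big\{N,\ \inf_x\frac{W_0(Nx)}{W_0(x)}\Big\}^{1/p_0},\qquad\beta_1(N)=\max\Big\{N,\ \sup_x\frac{W_1(Nx)}{W_1(x)}\Big\}^{1/p_1}.
$$
The function $\beta_0$ is supermultiplicative and $\beta_1$ is submultiplicative. Hence the limits $e_i=\lim_k k^{-1}\log_2\beta_i(2^k)$ exist, and
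$$
\beta_0(2^k)\le2^{ke_0},\qquad\beta_1(2^k)\ge2^{ke_1},\qquad 1/p_1\le e_1\le e_0\le1/p_0 .
$$
Put $1/t=(e_0+e_1)/2$. We claim that $\beta_1(2^k)\lesssim2^{k/t}\lesssim\beta_0(2^k)$. If $e_1<e_0$, this follows from the definition of the limits. If $e_1=e_0$, it follows from the last display and $\beta_1\lesssim\beta_0$. The claim is (6.2). ∎

## 7. Applications

We now classify the boundedness of
$$
T:L^{p,q}(u)\longrightarrow L^{r,s}(v),\qquad1<p,q,r,s<\infty.\tag{7.1}
$$
For $T=M$ and $u=v$, see [CHK] and [CRS, Section 3.5]. We begin with the test functions. On $\Omega\cap\{u<\infty\}$ let
$$
f_\Omega(x)=u(x)^{1-q'}\,u\big(\Omega\cap\{u\le u(x)\}\big)^{q'/p'-1},\tag{7.2}
$$
and let $f_\Omega=0$ elsewhere. For $q=p$ this is Sawyer's function.

**Lemma 7.1.** *If $h=\chi_\Omega/u\in L^{p',q'}(u)$, then*
$$
\int_\Omega f_\Omega\,dx\approx\|h\|_{L^{p',q'}(u)}^{q'},\qquad\|f_\Omega\|_{L^{p,q}(u)}\approx\|h\|_{L^{p',q'}(u)}^{q'-1}.
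$$

*Proof.* Let $\beta=q'/p'$. On $\{h>0\}$ write $h=h^*_u\circ\tau$, where $\tau$ carries $u\,dx$ to Lebesgue measure on an interval starting at $0$ [BS, II.7.6]. Then $f_\Omega=h^{q'-1}\bar\tau^{\,\beta-1}$ a.e. Here $\bar\tau$ is the right endpoint of the interval of constancy of $h_u^*$ that contains $\tau$ (this interval may be a point).

Since $(y_2-y_1)y_2^{\beta-1}\approx\int_{y_1}^{y_2}y^{\beta-1}dy$, the first equivalence follows from $\int_\Omega f_\Omega\,dx=\int f_\Omega hu\,dx$. Together with Hölder's inequality it gives the lower bound for $\|f_\Omega\|$. The upper bound follows from Hardy's inequality and
$$
f_\Omega\lesssim\int_{\tau/2}^\infty h_u^*(y)^{q'-1}y^{\beta-1}\frac{dy}y.\qquad∎
$$

The next lemma places the mixed spaces $\ell^s(\ell^r)$ inside $L^{r,s}$. Such embeddings are familiar in the geometry of Lorentz spaces (see [CD]), but we prove the version we need.

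**Lemma 7.2.** *Let $A=(a_{ij})$ be a nonnegative $m\times N$ matrix with no zero column. There are disjointly supported simple functions $\psi_j\ge0$ on $(0,\infty)$ such that, for all $x_j\ge0$,*
$$
\Big\|\sum_jx_j\psi_j\Big\|_{L^{r,s}}\approx[x]_A:=\Big(\sum_i\Big(\sum_ja_{ij}x_j^r\Big)^{s/r}\Big)^{1/s},
$$
*with constants depending only on $r$ and $s$.*

*Proof.* Convolution with a geometric sequence is bounded on $\ell^{s/r}$. Hence, for disjoint sets $H_k$,
$$
\Big\|\sum_k2^k\chi_{H_k}\Big\|_{L^{r,s}}^s\approx\sum_k2^{ks}|H_k|^{s/r}.\tag{7.3}
$$
Fix a large integer $J$. For $1\le i\le m$ and $(i-1)J<k\le iJ$, let $\psi_j$ take the value $2^k$ on a set of measure $a_{ij}J^{-r/s}2^{-kr}$. By (7.3), $\|\psi_j\|_{L^{r,s}}$ is bounded independently of $J$.

Suppose first that every $x_j$ belongs to $\{0,1,2^{-1},\dots,2^{-R}\}$, where $R<J$. For $(i-1)J<k\le iJ-R$, the function $\sum x_j\psi_j$ equals $2^k$ on a set of measure
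$$
J^{-r/s}2^{-kr}\sum_ja_{ij}x_j^r .
$$
At most $(m+1)R$ other values of $k$ occur, and each contributes $O_A(1/J)$ to (7.3). The right side of (7.3) is therefore $[x]_A^s+O_A(R/J)$.

In general, normalize so that $\max x_j=1$. Then $[x]_A\ge c_A>0$. Rounding the entries down to powers of $2$ changes each side by a factor of at most $2$. Deleting the entries below $2^{-R}$ changes each side by $O_A(2^{-R})$. It remains to choose $R$ large, and then $J$ large. ∎

**Theorem 7.3.** *Let $a=\max(p,q)$ and $b=\min(r,s)$.*

*(a) If $a<b$, then (7.1) holds for $M_\alpha$ if and only if*
$$
\sup_Q\|\chi_Q/u\|_{L^{p',q'}(u)}\,\|k_Q\|_{L^{r,s}(v)}<\infty .
$$
*It holds for $I_\alpha$ if and only if, in addition, $\sup_Qv(Q)^{1/r}\|k_Q/u\|_{L^{p',q'}(u)}<\infty$.*

*(b) If $a=b$, then (7.1) holds if and only if there is a constant $C$ such that, for every $\Omega$, we have $\chi_\Omega/u\in L^{p',q'}(u)$ and*
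$$
\|Tf_\Omega\|_{L^{r,s}(v)}\le C\|f_\Omega\|_{L^{p,q}(u)},
$$
*and, in the case $T=I_\alpha$, also*
$$
\Big\|u^{-1}\int_\Omega|\cdot-y|^{\alpha-n}v(y)\,dy\Big\|_{L^{p',q'}(u)}\le Cv(\Omega)^{1/r'}.
$$

*(c) Let $a>b$ and $(q,s)\ne(p,r)$. Put*
$$
(c,d,e)=\Big(\frac ar,\frac sr,\frac1r\Big)\ \text{ if }s\ne r,\qquad\text{or}\qquad(c,d,e)=\Big(\frac{b'}{p'},\frac{q'}{p'},\frac1{p'}\Big)\ \text{ if }q\ne p .
$$
*Either choice is allowed when both are available. Then $d\ne1$ and $c>\min(1,d)$. For every nonzero finite nonnegative matrix $A$ there are weights $u,v$ such that*
$$
\|T\|\approx\|A\|_{\ell^c\to\ell^d}^{\,e},
$$
*with constants independent of $A$ and of its size. If $T$ maps $L^{p,q}(\mathbb R^n)$ into $L^{r,s}(B)$ for every ball $B$, then $u$ can be taken bounded above and below.*

*Proof.* The first part of the proof of Theorem 6.3, applied to power weights, shows that $L^{p,q}$ has a lower $a$-estimate and $L^{r,s}$ has an upper $b$-estimate. Thus (a) is Theorem 5.1.

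Part (b) follows from Theorems 3.1 and 4.2, Remark 2.3 and Lemma 7.1. For the dual condition we use $\chi_\Omega$ as the test function, which is allowed because $v(\Omega)\approx\|\chi_\Omega\|_Y\|\chi_\Omega\|_{Y'}$.

In (c), the assertions about $c$ and $d$ follow directly from $a>b$. Delete the zero columns of $A$, and take $\psi_j$ from Lemma 7.2. Apply the same lemma in $L^{p',q'}$, either to the identity matrix (if $a=q$) or to a single row of ones (if $a=p$). This gives disjointly supported $\varphi_j$ with $\|\sum y_j\varphi_j\|_{L^{p',q'}}\approx\|y\|_{\ell^{a'}}$. By duality, the operator $D$ of Lemma 6.1 satisfies
$$
\|D\|\approx\sup_{\|g\|_{L^{r',s'}}\le1}\Big\|\Big(\int g\psi_j\Big)_j\Big\|_{\ell^{a'}}\approx\sup_{x\ge0,\ \|x\|_{\ell^a}\le1}[x]_A=\|A\|_{\ell^{a/r}\to\ell^{s/r}}^{1/r}.
$$
The adjoint $D^*:L^{r',s'}\to L^{p',q'}$ has the same form as $D$. Carrying out the construction for $D^*$ gives the second choice of $(c,d,e)$. Now apply Lemma 6.1, and multiply $v$ by $\delta^{-r}$.

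For the last assertion, replace the value $\infty$ of $u$ by a large constant $K$. If $f$ is supported in the set where this change was made, then
$$
\|Tf\|_{L^{r,s}(v)}\le C_v\|f\|_{L^{p,q}(\mathbb R^n)}=C_vK^{-1/p}\|f\|_{L^{p,q}(u)}.
$$
This contribution is negligible for large $K$. ∎

**Remark 7.4.** (i) If $d=1$ or $c\le\min(1,d)$, the norm $\|A\|_{\ell^c\to\ell^d}$ is given by an elementary formula in the columns of $A$. The exponents in (c) always avoid these cases.

(ii) For $M:L^{p,q}(u)\to L^{p,q}(v)$ with $q\ne p$, part (c) applies with $c=d=\max(q/p,\,q'/p')>1$. For example, the norm of $M:L^{2,4}(u)\to L^{2,4}(v)$ can be made comparable to the square root of the spectral norm of any given nonnegative matrix.

(iii) For $T=M$, the hypothesis at the end of (c) holds if $r<p$, or if $r=p$ and $q\le s$. In all other cases no pair of finite weights satisfies (7.1), because $Mf\ge|f|$.

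(iv) The case excluded in (c) is $L^p(u)\to L^r(v)$ with $r<p$. Criteria for it are known; see [V] for maximal operators and [T] for potentials.

Sawyer's theorem needs only single cubes. Our last result shows that, in Lorentz spaces, the unions of cubes in (b) cannot be replaced by cubes.

**Proposition 7.5.** *Let $n=1$ and $1<q<p$. For every $N\ge1$ there are weights such that $M:L^{p,q}(u)\to L^p(v)$ has norm $\gtrsim N^{1/p}$, while*
$$
\|Mf_Q\|_{L^p(v)}\lesssim N^{1/(pq')}\|f_Q\|_{L^{p,q}(u)}\qquad\text{for every interval }Q .
$$

*Proof.* Start from $[0,4^N)$, and let the children of an interval be its two outer quarters. Stop at the $2^N$ leaves, which have length $1$, and let $E$ be their union. An interval $I$ of this tree contains $m_I=|I|^{1/2}$ leaves.

Identify each non-leaf interval $I$ affinely with $[0,1)$. Let $V_I$ correspond to $[\frac38,\frac12)$, and let $K_I$ be a small interval inside $[\frac9{16},\frac58)$. Let $v$ be constant on each $V_I$, with $v(V_I)=m_I^{1+p}$, and zero elsewhere.

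Put $\kappa=N^{1/(pq')}$. Let $u=1$ on $E$, let $u$ be constant on each $K_I$, and let $u=\infty$ elsewhere. We choose $s_I=u(K_I)$ to be distinct, very small powers of $2$ with $\sum s_I\le1$, and we set $|K_I|=\kappa\,m_I^{1/p'}s_I^{1/p}$.

Let $f\ge0$ be supported in $\{u<\infty\}$. The separation of these sets gives $Mf\approx\max_{I'\supset I}|I'|^{-1}\int_{I'}f$ on $V_I$. Since $\sum_{I\subset I'}v(V_I)\lesssim v(V_{I'})$, we obtain
$$
\|Mf\|_{L^p(v)}^p\approx\sum_{I\text{ not a leaf}}m_I^{1-p}\Big(\int_If\Big)^p.\tag{7.4}
$$
Taking $f=\chi_E$ gives $\|M\|\gtrsim N^{1/p}$. Formula (7.4) also shows that $\|M\chi_{E\cap I}\|_{L^p(v)}\lesssim(Nm_I)^{1/p}$, and that $\|Mf\|_{L^p(v)}\lesssim\|f\|_{L^{p,q}(u)}$ if $f$ is supported in one leaf.

Suppose next that $f$ is supported in $\bigcup K_J$, and write $\int_{K_J}f=\kappa\,m_J^{1/p'}x_J$. Averaging $f$ over each $K_J$, and using that the $s_J$ are distinct powers of $2$, we get $\|x\|_{\ell^q}\lesssim\|f\|_{L^{p,q}(u)}$. An interval has at most $2^k$ descendants of order $k$. So (7.4) and Hölder's inequality give
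$$
\|Mf\|_{L^p(v)}\lesssim\kappa\sum_{k\ge0}2^{-k/p'}2^{k/q'}\|x\|_{\ell^q}\lesssim\kappa\|f\|_{L^{p,q}(u)} .
$$

It remains to estimate $M(f_Q\chi_E)$ when $Q$ meets at least two leaves. Let $I$ be the smallest interval of the tree containing $Q\cap E$. Then $K_I\subset Q$, so Lemma 7.1 gives
$$
\|f_Q\|_{L^{p,q}(u)}\gtrsim(\kappa\,m_I^{1/p'})^{q'-1}.
$$
By (7.2), $f_Q\chi_E\lesssim m_I^{q'/p'-1}\chi_{E\cap I}$. Therefore
$$
\|M(f_Q\chi_E)\|_{L^p(v)}\lesssim N^{1/p}m_I^{(q'-1)/p'}\lesssim N^{1/p}\kappa^{1-q'}\|f_Q\|_{L^{p,q}(u)}=\kappa\|f_Q\|_{L^{p,q}(u)}.\qquad∎
$$
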